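\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\alg}{\overline{\mathbb{Q}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\AB}{\mathbb{A}^2(\mathbb{C})}
\newcommand{\Oo}{\mathcal{O}}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Andr\'e's theorem and Galois reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V \subset \AB$ be a non-special curve on which the two coordinate functions have different degrees.
We give a short proof of Fowler's theorem that the special points of $V$ have height effectively bounded by a linear function of the height of $V$, and we lower the exponent in his discriminant bound from $2+\delta$ to $2$.
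The main step uses one Galois automorphism and B\'ezout's theorem to bound the degree of a special point.
We need no point counting, linear forms in logarithms or isogeny estimates, and we do not use the non-existence of Landau--Siegel zeros.
\end{abstract}

\maketitle

\section{Introduction}

The $j$-invariant $x$ of an elliptic curve with complex multiplication is called a \textit{singular modulus}.
We write $\Delta_x$ for the discriminant of the endomorphism ring of this elliptic curve, and call $K_x = \Q(\sqrt{\Delta_x})$ the \textit{CM field} of $x$.
The \textit{special points} of $\AB$ are the pairs of singular moduli.
The \textit{special curves} are the zero sets of the modular polynomials $\Phi_N$, together with the horizontal and vertical lines whose constant coordinate is a singular modulus.

By a theorem of Andr\'e \cite{Andre98}, an irreducible curve with infinitely many special points is special.
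Effective proofs were found by K\"uhne \cite{Kuhne12} and by Bilu, Masser, and Zannier \cite{BMZ13}.
Our purpose is to give a simple proof of the following sharper estimate for curves whose two degrees differ.
Heights are defined in \S\ref{sec:hts}.

\begin{thm}\label{thm:main}
Let $L$ be a number field of degree $n$, and let $V \subset \AB$ be a non-special, geometrically irreducible curve over $L$.
Assume that the degrees $d_1, d_2$ of the coordinate functions $X, Y$ on $V$ are different, and put $d = \max\{d_1, d_2\}$.
There are effectively computable constants $c_1(n,d)$ and $c_2(n,d)$ such that every special point $(x,y) \in V$ satisfies
\begin{align}
\max\{h(x), h(y)\} &\leq c_1(n,d) + 26 d^3 h(V), \label{eq:htbd}\\
\max\{\lvert \Delta_x \rvert, \lvert \Delta_y \rvert\} &\leq c_2(n,d) \max\{1, h(V)\}^2. \label{eq:discbd}
\end{align}
\end{thm}

This is Fowler's theorem \cite[Theorem~1.1]{Fowler26a}, except that he has, for each $\delta > 0$, the exponent $2+\delta$ in \eqref{eq:discbd} and a constant depending on $\delta$.
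For arbitrary non-special curves, the exponents $8+\delta$ and $8$ had been obtained by K\"uhne \cite{Kuhne12} and W\"ustholz \cite{Wustholz14} respectively.

\subsection{Bounded degree and uniformity}

On the way to Theorem~\ref{thm:main}, we prove a bound in which $h(V)$ does not appear.

\begin{thm}\label{thm:deg}
For $V$ as in Theorem~\ref{thm:main}, every special point $(x,y) \in V$ satisfies $[\Q(x,y) : \Q] \leq c_3(n,d)$, where $c_3(n,d)$ is effectively computable.
\end{thm}

If one is prepared to quote the theorem of Goldfeld \cite{Goldfeld76} and Gross--Zagier \cite{GZ86}, then this has an immediate consequence, which we do not use in proving Theorem~\ref{thm:main}.

\begin{cor}\label{cor:unif}
For $V$ as in Theorem~\ref{thm:main}, every special point $(x,y) \in V$ satisfies $\max\{\lvert \Delta_x \rvert, \lvert \Delta_y \rvert\} \leq c_4(n,d)$, where $c_4(n,d)$ is effectively computable.
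\end{cor}

Pila \cite{Pila09} proved such a bound ineffectively for all non-special curves.
Effective uniform bounds for other classes of varieties are in \cite[Theorem~4]{Kuhne13} and \cite{Fowler26b}.

\subsection{Earlier approaches}

Tatuzawa's effective lower bound for class numbers \cite{Tatuzawa51} allows one exceptional imaginary quadratic field.
K\"uhne \cite[Corollary~2]{Kuhne13}, using linear forms in logarithms, and Binyamini \cite[Corollary~1]{Binyamini20}, using effective point counting, bounded all special points on a non-special curve other than those with both CM fields exceptional.
Fowler divides the remaining points in two according to the size of a class number.
He treats one part by the methods of K\"uhne or Binyamini, and the other by combining isogeny estimates with a height bound of Habegger \cite{Habegger10}.

OpenAI \cite{OpenAI26} has since excluded Landau--Siegel zeros effectively; see \cite{Kerr26, Granville26} for simpler proofs and \cite{Pila26} for the connection with Andr\'e--Oort.
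This removes the exceptional field, so that the results of K\"uhne and Binyamini now yield the conclusion of Corollary~\ref{cor:unif} for every non-special curve.
What is new in the present paper is therefore the proof.
It requires neither the theorem on Landau--Siegel zeros nor the transcendence theory or point counting with which that theorem must be combined.

Besides textbook material, we quote two results in proving Theorem~\ref{thm:main}.
One is Tatuzawa's theorem, which we apply only when $K_x \neq K_y$, where its exception is harmless.
The other is an explicit form \cite{Habegger17} of N\'eron's comparison of the heights of the coordinates of an arbitrary algebraic point on a plane curve, which enters only after Theorem~\ref{thm:deg} has been proved.

\subsection{Strategy of proof}

Suppose that $V$ is defined by $F \in \Q[X,Y]$ and that $(x,y) \in V$ is a special point with $\Delta_x = \Delta_y$.
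The singular moduli of this discriminant are indexed by a class group, on which $\Gal(\alg/\Q)$ acts through the translations $s \mapsto us$ and the reflections $s \mapsto us^{-1}$.
Any two elements of an abelian group are interchanged by a reflection.
Thus $(y,x)$ is conjugate to $(x,y)$, and so
\[ F(x,y) = F(y,x) = 0. \]
As $d_1 \neq d_2$, the irreducible polynomials $F(X,Y)$ and $F(Y,X)$ are not proportional.
B\'ezout's theorem now gives $[\Q(x,y) : \Q] \leq (d_1+d_2)^2$.

In Section~\ref{sec:equal} we carry out this argument whenever $K_x = K_y$.
A reflection then interchanges $x$ and $y$ up to isogenies of bounded degree, which is enough.
It makes no difference whether the CM field is exceptional.
The case $K_x \neq K_y$ is treated in Section~\ref{sec:distinct}, and the bounds \eqref{eq:htbd} and \eqref{eq:discbd} are deduced in Section~\ref{sec:proof}.

Several ingredients come from earlier work.
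Section~\ref{sec:distinct} is a version of the argument of Edixhoven \cite[\S3]{Edixhoven98} and Andr\'e \cite{Andre98}.
Edixhoven also introduced the idea of trapping a Galois orbit in a finite intersection, in his case that of $V$ with its Hecke image at a small split prime, which he obtained from GRH.
Conductors have often been compared through ring class fields, see e.g.\ \cite[\S3]{ABP15}.
Automorphisms interchanging two singular moduli are also familiar: they account for the exceptional case in the work of Faye and Riffaut \cite{FR18}.
Our contribution is to play such an automorphism against the hypothesis $d_1 \neq d_2$.
The closing height computation is that of Habegger \cite{Habegger10} and Fowler \cite[\S3]{Fowler26a}, applied here to an isogeny whose degree is already bounded.

\section{Preliminaries}

\subsection{Curves and heights}\label{sec:hts}

Throughout, $V, L, n, d_1, d_2, d$ are as in Theorem~\ref{thm:main}, and $\alg \subset \C$.
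Constants implied by $\ll$ and $\gg$ are effectively computable in terms of $n$ and $d$.

If $d_1 d_2 = 0$, then $V$ is a non-special horizontal or vertical line, and has no special points.
We therefore assume that $d_1, d_2 \geq 1$.
Let $F \in L[X,Y]$ be an absolutely irreducible polynomial defining $V$, so that $\deg_Y F = d_1$ and $\deg_X F = d_2$.
For $(x,y) \in V(\alg)$, neither $F(x,Y)$ nor $F(X,y)$ is the zero polynomial, and hence
\begin{equation}\label{eq:reldeg}
[\Q(x,y) : \Q(x)] \leq dn \quad \mbox{and} \quad [\Q(x,y) : \Q(y)] \leq dn.
\end{equation}

We write $h(x)$ for the absolute logarithmic Weil height of $x \in \alg$.
The height $h(P)$ of a non-zero polynomial $P$ over $\alg$ is the projective height of its vector of coefficients, and $h(V) = h(F)$.

\begin{prop}[{\cite[Theorem~1]{Habegger17}}]\label{prop:quasi}
Let $P \in \alg[X,Y]$ be irreducible, with $p = \deg_X P \geq 1$ and $q = \deg_Y P \geq 1$.
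Put $\lambda = \log(2^{\min\{p,q\}}(p+1)(q+1))$.
Every zero $(x,y) \in \alg^2$ of $P$ satisfies
\[ \left\lvert \frac{h(x)}{q} - \frac{h(y)}{p} \right\rvert \leq 5 (\lambda + h(P))^{1/2} \max\left\{ \frac{h(x)}{q}, \frac{h(y)}{p} \right\}^{1/2}. \]
\end{prop}

Let $m = \max\{p,q\}$, and note that $\lambda \leq 3m$.
Multiplying by $pq$ gives the form that we shall use:
\begin{equation}\label{eq:quasi}
\lvert p h(x) - q h(y) \rvert \leq 5 m^{3/2} (3m + h(P))^{1/2} \max\{h(x), h(y)\}^{1/2}.
\end{equation}

\subsection{Singular moduli}\label{sec:sing}

Let $K$ be an imaginary quadratic field with discriminant $D$ and ring of integers $\Z + \Z\theta$.
Its order of conductor $f$ is $\Oo_f = \Z + \Z f\theta$, and we denote the class number of $\Oo_f$ by $\cl(f^2 D)$.
Let $I = (K \otimes \Zh)^\times$ be the group of finite id\`eles of $K$, and put
\[ U_f = (\Oo_f \otimes \Zh)^\times \quad \mbox{and} \quad G_f = I / K^\times U_f. \]
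For $s \in I$ and a lattice $\Lambda \subset K$, let $s\Lambda \subset K$ be the lattice with completion $s(\Lambda \otimes \Zh)$.
If $\Lambda' \subset \Lambda$ is a sublattice, then $s\Lambda / s\Lambda' \cong \Lambda / \Lambda'$.
Write $j_f(s)$ for the $j$-invariant of $\C / s\Oo_f$.

We use four classical facts.
For the first two, see \cite[Chapters~8 and~10]{Lang87} or \cite[\S5.4]{Shimura71}; for the others, see \cite[\S7.D and Proposition~3.11]{Cox22}.
\begin{enumerate}
\item[(C1)] The group $G_f$ is the class group of $\Oo_f$, and $j_f$ induces a bijection from $G_f$ to the set of singular moduli of discriminant $f^2 D$.
\item[(C2)] For each $\sigma \in \Gal(\alg/K)$, there exists $u \in I$ such that $\sigma(j_f(s)) = j_f(us)$ for all $f$ and $s$. Every $u \in I$ arises from some $\sigma$.
\item[(C3)] We have $[U_1 : U_f] = f \prod_{p \mid f} \bigl(1 - \bigl(\frac{D}{p}\bigr) \frac{1}{p}\bigr)$.
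\item[(C4)] At most $2^{\omega(f^2 D)}$ elements of $G_f$ have order dividing $2$, where $\omega$ counts distinct prime factors.
\end{enumerate}

\begin{lem}\label{lem:reflect}
For each $u \in I$, there exists $\sigma \in \Gal(\alg/\Q)$ such that
\[ \sigma(j_f(s)) = j_f(u s^{-1}) \quad \mbox{for all } f \mbox{ and } s. \]
Every $\sigma \in \Gal(\alg/\Q)$ that is non-trivial on $K$ acts in this way for some $u$, and so its square fixes every singular modulus with CM field $K$.
\end{lem}

\begin{proof}
Complex conjugation preserves $\Oo_f$, so it sends $j_f(s)$ to $j_f(\bar{s})$.
The product $s\bar{s}$ is a finite id\`ele of $\Q$, so it lies in $\Q^\times \Zh^\times \subset K^\times U_f$.
Hence $j_f(\bar{s}) = j_f(s^{-1})$.
Now compose complex conjugation with the automorphisms in (C2).
\end{proof}

In particular, the conjugates of a singular modulus $x$ are exactly the singular moduli of discriminant $\Delta_x$, and $[\Q(x) : \Q] = \cl(\Delta_x)$.
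Let $\varphi$ be Euler's function, and recall that $\varphi(a) \geq (a/2)^{1/2}$.

\begin{lem}\label{lem:cond}
Let $f, g \in \Z_{>0}$ and $a = f/\gcd(f,g)$.
The image of $U_g$ in $G_f$ has at least $\varphi(a)/3$ elements.
\end{lem}

\begin{proof}
Since $\lcm(f,g) = ag$, we have $U_f \cap U_g = U_{ag}$.
The image of $U_g$ in $U_1/U_f$ thus has order $[U_g : U_{ag}]$, which is at least $\varphi(a)$ by (C3).
The kernel of $U_1/U_f \to G_f$ is the image of $K^\times \cap U_1 = \Oo_1^\times$.
It has order at most $3$, because $\#\Oo_1^\times \leq 6$ and $-1 \in U_f$.
\end{proof}

The image of $U_1$ in $G_f$ is the kernel of the surjection $G_f \to G_1$.
Taking $g = 1$, we therefore recover the familiar inequality
\begin{equation}\label{eq:class}
\cl(f^2 D) \geq \tfrac{1}{3} \varphi(f) \cl(D).
\end{equation}
The next estimates are also well known.

\begin{lem}\label{lem:size}
Every singular modulus $x$ satisfies
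\[ h(x) \ll \lvert \Delta_x \rvert^{1/2} \ll 1 + [\Q(x) : \Q] \, h(x). \]
\end{lem}

\begin{proof}
By the $q$-expansion of $j$, we have $\log^+ \lvert j(\tau) \rvert = 2\pi \im \tau + O(1)$ for $\im \tau \geq \sqrt{3}/2$, with an effective absolute constant.
By the reduction theory of quadratic forms, the conjugates of $x$ are values $j(\tau)$ with $\sqrt{3}/2 \leq \im \tau \leq \lvert \Delta_x \rvert^{1/2}/2$, and the principal form attains the upper bound.
As $x$ is an algebraic integer, $h(x)$ is the mean of $\log^+ \lvert j(\tau) \rvert$ over these conjugates.
Both estimates follow.
\end{proof}

\subsection{Modular polynomials}

The polynomial $\Phi_N \in \Z[X,Y]$ is effectively computable and irreducible over $\C$.
It has the same degree $\psi(N) = N\prod_{p \mid N}(1 + 1/p)$ in each variable.
Its zeros are the pairs of $j$-invariants of elliptic curves linked by a cyclic isogeny of degree $N$, and this relation is symmetric.
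See \cite[Chapter~5]{Lang87}.

\begin{lem}\label{lem:isog}
Let $f, g \in \Z_{>0}$, and put $a = f/\gcd(f,g)$ and $b = g/\gcd(f,g)$.
Then $\Phi_{ab}(j_f(s), j_g(s)) = 0$ for every $s \in I$.
\end{lem}

\begin{proof}
Since $ag = bf$, the lattice $a\Oo_g = \Z a + \Z bf\theta$ is contained in $\Oo_f$, with quotient $\Z/a\Z \times \Z/b\Z$.
As $a$ and $b$ are coprime, $s\Oo_f / as\Oo_g$ is therefore cyclic of order $ab$.
The lattice $as\Oo_g$ has $j$-invariant $j_g(s)$.
\end{proof}

\section{Handling special points with distinct CM fields}\label{sec:distinct}

We need Tatuzawa's theorem for just one exponent.

\begin{prop}[{\cite{Tatuzawa51}}]\label{prop:Tat}
There is an effectively computable absolute constant $c > 0$ such that $\cl(D) \geq c \lvert D \rvert^{1/4}$ for all but at most one of the negative fundamental discriminants $D$.
\end{prop}

\begin{prop}\label{prop:distinct}
Let $(x,y) \in V$ be a special point with $K_x \neq K_y$. Then
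\[ [\Q(x,y) : \Q] \ll 1 \quad \mbox{and} \quad \min\{h(x), h(y)\} \ll 1. \]
\end{prop}

\begin{proof}
At least one of the two fields satisfies the inequality in Proposition~\ref{prop:Tat}; by symmetry, we may suppose that $K_x$ does.
Use the notation of \S\ref{sec:sing} with $K = K_x$, and write $\Delta_x = f^2 D$.
By \eqref{eq:class},
\begin{equation}\label{eq:lower}
\cl(\Delta_x) \gg f^{1/2} \lvert D \rvert^{1/4} = \lvert \Delta_x \rvert^{1/4}.
\end{equation}

Let $S$ be the set of $\sigma \in \Gal(\alg/K_x)$ that are non-trivial on $K_y$.
This is a coset of a subgroup of index $2$, so its image under the surjective homomorphism $\Gal(\alg/K_x) \to G_f$ given by (C2) has at least $\cl(\Delta_x)/2$ elements.
By (C1) and (C4), it follows that $\sigma^2(x)$ takes at least $\cl(\Delta_x)/2^{\omega(\Delta_x)+1}$ values as $\sigma$ runs through $S$.
On the other hand, $\sigma^2(y) = y$ for all $\sigma \in S$, by Lemma~\ref{lem:reflect} applied to $K_y$.
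These values are thus conjugates of $x$ over $\Q(y)$.
From \eqref{eq:reldeg} and the elementary divisor bound, we get
\[ \cl(\Delta_x) \leq 2^{\omega(\Delta_x)+1} dn \ll \lvert \Delta_x \rvert^{1/8}. \]
Comparison with \eqref{eq:lower} gives $\lvert \Delta_x \rvert \ll 1$.
Hence $[\Q(x,y) : \Q] \leq dn \cl(\Delta_x) \ll 1$ by \eqref{eq:reldeg}, and $h(x) \ll 1$ by Lemma~\ref{lem:size}.
\end{proof}

\section{Handling special points with equal CM fields}\label{sec:equal}

The following lemma replaces the observation that $F(X,Y)$ and $F(Y,X)$ have only finitely many common zeros.
We write $F^\sigma$ for the polynomial obtained by applying $\sigma$ to the coefficients of $F$.

\begin{lem}\label{lem:finite}
Let $\sigma \in \Gal(\alg/\Q)$ and $N \in \Z_{>0}$. The system
\begin{equation}\label{eq:system}
F(T_1, T_2) = \Phi_N(T_2, T_3) = F^\sigma(T_3, T_4) = \Phi_N(T_4, T_1) = 0
\end{equation}
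has at most $16 d^2 \psi(N)^2$ solutions in $\C^4$.
\end{lem}

\begin{proof}
Suppose that the set of solutions contains an irreducible curve $C$.
Let $e_i$ be the degree of the function $T_i$ on $C$.
Let $k$ and $k'$ be the degrees of the maps $(T_1, T_2)$ and $(T_3, T_4)$ from $C$ to the irreducible curves $F = 0$ and $F^\sigma = 0$.
Here constant maps have degree $0$.
Since degrees multiply under composition,
\[ (e_1, e_2) = (k d_1, k d_2) \quad \mbox{and} \quad (e_3, e_4) = (k' d_1, k' d_2). \]
The two coordinates on the irreducible curve $\Phi_N = 0$ have equal degrees, so the same reasoning gives $e_2 = e_3$ and $e_4 = e_1$.
Therefore
\[ (k + k') d_1 = e_1 + e_3 = e_2 + e_4 = (k + k') d_2. \]
As $d_1 \neq d_2$, this forces $k = k' = 0$.
But then all four coordinates are constant on $C$, which is absurd.

The set of solutions is thus finite.
By B\'ezout's theorem, its cardinality is at most the product of the total degrees of the four polynomials, which is at most $(2d)^2 (2\psi(N))^2$.
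\end{proof}

\begin{prop}\label{prop:equal}
Let $(x,y) \in V$ be a special point with $K_x = K_y$.
Then $[\Q(x,y) : \Q] \ll 1$.
Moreover, $\Phi_N(x, y') = 0$ for some $N \ll 1$ and some conjugate $y'$ of $y$ over $\Q$.
\end{prop}

\begin{proof}
By (C1), we may write $x = j_f(s)$ and $y = j_g(t)$ with $s, t \in I$.
Put $a = f/\gcd(f,g)$, $b = g/\gcd(f,g)$, and $N = ab$.

An automorphism corresponding under (C2) to an element $u \in U_g$ fixes $y$ and sends $x$ to $j_f(us)$.
By Lemma~\ref{lem:cond}, $x$ therefore has at least $\varphi(a)/3$ conjugates over $\Q(y)$.
So $\varphi(a) \leq 3dn$ by \eqref{eq:reldeg}.
Likewise $\varphi(b) \leq 3dn$, and hence $N \ll 1$.

Now apply Lemma~\ref{lem:reflect} with $u = st$.
This gives $\sigma \in \Gal(\alg/\Q)$ with
\[ \sigma(x) = j_f(t) \quad \mbox{and} \quad \sigma(y) = j_g(s). \]
By Lemma~\ref{lem:isog}, we have $\Phi_N(x, \sigma(y)) = 0$ and $\Phi_N(\sigma(x), y) = 0$.
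In particular, we may take $y' = \sigma(y)$.
We also have $F^\sigma(\sigma(x), \sigma(y)) = \sigma(F(x,y)) = 0$.
Thus
\[ (x, y, \sigma(x), \sigma(y)) \]
is a solution of \eqref{eq:system}.
That system is defined over the compositum of $L$ and $\sigma(L)$, a field of degree at most $n^2$, so every conjugate of our solution over this field is again a solution.
Lemma~\ref{lem:finite} now yields
\[ [\Q(x,y) : \Q] \leq 16 n^2 d^2 \psi(N)^2 \ll 1. \qedhere \]
\end{proof}

Propositions~\ref{prop:distinct} and \ref{prop:equal} together prove Theorem~\ref{thm:deg}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(x,y) \in V$ be a special point, and put $H = \max\{h(x), h(y)\}$.
We claim that there is an effectively computable $c = c(n,d) > 0$ such that
\begin{equation}\label{eq:gap}
\lvert d_2 h(x) - d_1 h(y) \rvert \geq H - c H^{1/2}.
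\end{equation}

Suppose that $K_x \neq K_y$, and put $\mu = \min\{h(x), h(y)\}$.
As $1 \leq d_1, d_2 \leq d$, the left-hand side of \eqref{eq:gap} is at least $H - d\mu$.
By Proposition~\ref{prop:distinct}, we have $\mu \leq (\mu H)^{1/2} \ll H^{1/2}$, as required.

Suppose that $K_x = K_y$. Since $\lvert d_1 - d_2 \rvert \geq 1$ and
\begin{align*}
d_2 h(x) - d_1 h(y) &= (d_2 - d_1) h(x) + d_1 (h(x) - h(y))\\
&= (d_2 - d_1) h(y) + d_2 (h(x) - h(y)),
\end{align*}
the left-hand side of \eqref{eq:gap} is at least $H - d \lvert h(x) - h(y) \rvert$.
Take $N$ and $y'$ as in Proposition~\ref{prop:equal}.
Then $h(y') = h(y)$, and $N \ll 1$ implies that $\psi(N) \ll 1$ and $h(\Phi_N) \ll 1$.
Applying \eqref{eq:quasi} to the zero $(x, y')$ of $\Phi_N$ gives $\lvert h(x) - h(y) \rvert \ll H^{1/2}$.
This proves \eqref{eq:gap}.

Next apply \eqref{eq:quasi} to the zero $(x,y)$ of $F$, for which $p = d_2$ and $q = d_1$.
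Together with \eqref{eq:gap}, it shows that
\[ H^{1/2} \leq 5 d^{3/2} (3d + h(V))^{1/2} + c, \]
this being trivial if $H = 0$.
By the Cauchy--Schwarz inequality in the form $(5A + c)^2 \leq 26(A^2 + c^2)$, we conclude that
\[ H \leq 26 d^3 h(V) + 78 d^4 + 26 c^2. \]
This is \eqref{eq:htbd}.
Finally, Lemma~\ref{lem:size} and Theorem~\ref{thm:deg} give
\[ \max\{\lvert \Delta_x \rvert, \lvert \Delta_y \rvert\}^{1/2} \ll 1 + [\Q(x,y) : \Q] \, H \ll \max\{1, h(V)\}, \]
which is \eqref{eq:discbd}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unif}]
Write $\Delta_x = f^2 D$ with $D$ fundamental.
Theorem~\ref{thm:deg} and \eqref{eq:class} show that $f \ll 1$ and $\cl(D) \ll 1$.
The theorem of Goldfeld \cite{Goldfeld76} and Gross--Zagier \cite{GZ86} bounds $\lvert D \rvert$ effectively in terms of $\cl(D)$.
Hence $\lvert \Delta_x \rvert \ll 1$, and similarly $\lvert \Delta_y \rvert \ll 1$.
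\end{proof}

\end{document}
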